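\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{exam}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{quest}{Question}
\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\UW}{\mathrm{UW}}
\newcommand{\dmc}{\dim_{\mathrm{mc}}}
\newcommand{\wt}{\widetilde}

\begin{document}
\title{Macroscopic dimension of products and unstable homotopy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that multiplying a closed manifold by a torus need not increase the macroscopic dimension of its universal cover. In fact, for every $j$ there is a closed manifold whose universal cover keeps its macroscopic dimension after multiplication by any space of macroscopic dimension at most $j$. The proof has two parts: (1) a lower bound for the Urysohn width of a torus modified along a framed submanifold by an unstable homotopy class, and (2) an upper bound for products, obtained from the Goodwillie tower of the identity.
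\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}

\begin{definition}[Urysohn width and macroscopic dimension]
Let $Y$ be a nonempty proper metric space. Its \emph{Urysohn $k$-width} $\UW_k(Y)\in[0,\infty]$ is the infimum of the numbers $t$ for which $Y$ has a locally finite open cover of multiplicity at most $k+1$ by sets of diameter at most $t$. The \emph{macroscopic dimension} $\dmc Y$ is the least $k$ with $\UW_k(Y)<\infty$.
\end{definition}

Equivalently, $\dmc Y\le k$ if $Y$ maps properly to a $k$-dimensional complex with uniformly bounded fibers. Gromov \cite{Gr96} introduced this invariant to study universal covers $\wt M$ of closed Riemannian manifolds, for which it does not depend on the metric. He conjectured that positive scalar curvature forces $\dmc\wt M\le\dim M-2$, and a proof has recently been given in \cite{Op26}. We refer to \cite{Dr26} for a survey of macroscopic dimension and related notions of largeness.

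This article concerns products. For the covering dimension of a paracompact Hausdorff space, Morita \cite{Mo53} proved that $\dim(Y\times[0,1])=\dim Y+1$. On the large scale the interval is replaced by the line. For closed manifolds this is the passage from $M$ to $M\times S^1$, a standard operation in the study of scalar curvature.

\begin{quest}\label{q}
Does $\dmc(\wt M\times\RR)=\dmc\wt M+1$ hold for every closed manifold $M$? If not, is there at least a number $j$ such that $\dmc(\wt M\times\RR^j)>\dmc\wt M$ for all $M$?
\end{quest}

The usual lower bounds for macroscopic dimension suggest a positive answer, because they are compatible with products.

\begin{exam}\label{ex}
Suppose that $\pi_1M=\ZZ^d$ and that some $d$-cycle in $M$, with coefficients in a field, has nonzero degree over the torus $T^d$. The lift of this cycle has nonzero degree over $\RR^d$. So every bounded perturbation of $\wt M\to\RR^d$ is onto, which gives $\dmc\wt M=d$ (see Lemmas \ref{lem-avoid} and \ref{lem-skel}). The product of the cycle with $T^j$ shows in the same way that $\dmc(\wt M\times\RR^j)=d+j$.
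\end{exam}

\subsection{Main results}
We answer both parts of Question \ref{q} in the negative.

\begin{theorema}[Theorem \ref{thm-final}]\label{A}
For every $j\ge1$ there is a closed stably parallelizable manifold $M$, with free abelian fundamental group, such that
\[\dmc(\wt M\times Y)=\dmc\wt M\]
for every proper metric space $Y$ with $\dmc Y\le j$. In particular, the universal covers of $M$ and $M\times T^j$ have the same macroscopic dimension.
\end{theorema}

Proposition \ref{prop-final} gives a version for the Urysohn widths of compact manifolds.

Our examples come from an operation that we call \emph{grafting} (Definition \ref{def-graft}). Let $Z^e\subset T^d$ be a submanifold with a tubular neighborhood $Z\times D^{N+1}$, and let $\beta:S^m\to S^N$ be a map. We replace each normal disc by the mapping cone of $\beta$, and thicken the resulting complex to a closed manifold $M(Z,\beta)$. This destroys the fundamental class of the torus, so the argument of Example \ref{ex} is not available. Our first key result replaces the degree by a suspension of $\beta$.

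\begin{theorema}[Theorem \ref{thm-lower}]\label{B}
If $\Sigma^e\beta$ is not null-homotopic, then $M=M(Z,\beta)$ satisfies $\dmc\wt M=d$.
\end{theorema}

The second key result bounds products from above. Write $P_r$ for the $r$-th Goodwillie approximation to the identity functor. Since $P_1\simeq\Omega^\infty\Sigma^\infty$, vanishing in $P_r$ is a strong form of stable triviality.

\begin{theorema}[Theorem \ref{thm-upper}]\label{C}
Suppose that the inclusion $Z\to T^d$ is $a$-connected, where $1\le a\le d-3$, and that $\beta$ becomes null-homotopic in $P_rS^N$. Then $M=M(Z,\beta)$ satisfies $\dmc(\wt M\times\RR^j)\le q$ whenever
\[q\ge d+j-a-1\qquad\text{and}\qquad e+m+j\le(r+1)(q-1).\]
\end{theorema}

In the second inequality, raising $q$ by one makes room for $r+1$ additional lines. To deduce Theorem \ref{A} we therefore need:
\begin{enumerate}
\item a framed submanifold $Z\subset T^d$ whose inclusion is highly connected and whose dimension $e$ does not depend on $d$;
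\item a class $\beta$ that vanishes in $P_rS^N$ for a large $r$, survives $e$ suspensions, and has degree $m$ close to $(r+1)d$.
\end{enumerate}
The first is the boundary of a thickened skeleton of $T^d$. For the second we take $r=p-1$, with $p$ a large prime, and desuspend the first $p$-primary class in the kernel of the double suspension.

\subsection{Comparison with previous work}
Dimension can fail to be additive when the two factors have torsion at different primes. This was found by Pontryagin \cite{Po30} for compacta, and by Dranishnikov \cite{Dr97} for the cohomological dimension of groups. That mechanism does not apply when one factor is a line.

For a line, the closest result we know concerns asymptotic dimension. Dranishnikov \cite{Dr09} constructed a metric space $Y$ of bounded geometry with $\operatorname{asdim}(Y\times\RR)=\operatorname{asdim}Y=2$. Theorem \ref{A} is about a different invariant, holds for universal covers of closed manifolds, and allows any number of lines. We know of no published statement or solution of Question \ref{q}.

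Several ideas in the proof are borrowed. Iwase \cite{Iw98} used a homotopy class killed by suspension to disprove Ganea's product conjecture for Lusternik--Schnirelmann category. Bolotov \cite{Bo06} and Kumar--Sen \cite{KS26} bounded macroscopic dimension and width from below using essential maps that vanish in homology; their obstruction is the stable Hopf map, while ours must be unstable. Applying a coaugmented functor to the fibers of a lifting problem follows Scheerer--Stanley--Tanr\'e \cite{SST02}. Finally, the desuspension in Section \ref{sec-class} is an instance of James periodicity \cite{At61}, familiar from the EHP spectral sequence \cite[\S1.5]{Ra86}.

\subsection{Organization}
Section \ref{sec-width} contains three elementary facts about width. We define grafting and prove Theorem \ref{B} in Section \ref{sec-graft}, and prove Theorem \ref{C} in Section \ref{sec-good}. The submanifold $Z$ and the class $\beta$ are constructed in Section \ref{sec-data}, and Theorem \ref{A} is deduced in Section \ref{sec-main}. Appendix \ref{app} supplies a computation used in Section \ref{sec-class}.

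\section{Width and cubical skeleta}\label{sec-width}

In this section we translate bounds on width into statements about maps to Euclidean space. All maps are continuous, and products carry the $\ell^2$ product metric.

\subsection{Free abelian fundamental groups}
Let $M$ be a closed connected Riemannian manifold with $\pi_1M=\ZZ^d$. Choose a smooth map $M\to T^d=\RR^d/\ZZ^d$ inducing this identification, and lift it to an equivariant Lipschitz map $\mu:\wt M\to\RR^d$. Let $Q^q_d$ be the $q$-skeleton of the standard cubulation of $\RR^d$. It is $(q-1)$-connected, and $\ZZ^d$ acts on it by translations.

The next two lemmas are standard; compare \cite{Gr88} and \cite[Proposition 2.3]{Dr26}.

\begin{lemma}\label{lem-avoid}
If $\dmc\wt M\le d-1$, then $\mu$ is at bounded distance from a map $\wt M\to\RR^d\setminus\{0\}$.
\end{lemma}

\begin{proof}
Take a uniformly bounded, locally finite cover by nonempty open sets $U_1,U_2,\dots$ of multiplicity at most $d$, and a subordinate partition of unity $\{\varphi_i\}$. Inductively choose $v_i\in\RR^d$ within distance $1$ of $\mu(U_i)$, so that any $d$ or fewer of the $v_i$ are linearly independent. Then $\sum_i\varphi_iv_i$ has no zeros and is at bounded distance from $\mu$.
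\end{proof}

\begin{lemma}\label{lem-skel}
If there is an equivariant map $\wt M\to Q^q_d$, then $\wt M$ has a $\ZZ^d$-invariant, uniformly bounded, locally finite open cover of multiplicity at most $q+1$. In particular $\dmc\wt M\le q$.
\end{lemma}

\begin{proof}
Both actions are proper and cocompact, so the map is proper. Pull back the open vertex stars of an invariant triangulation of $Q^q_d$. Each preimage is bounded, and the preimages fall into finitely many orbits.
\end{proof}

\subsection{Products}
Among factors of macroscopic dimension $j$, Euclidean space gives the largest products.

\begin{lemma}\label{lem-prod}
For proper metric spaces $A$ and $Y$,
\[\UW_q(A)\le\UW_q(A\times Y)\le\UW_q(A\times\RR^j)+\UW_j(Y).\]
\end{lemma}

\begin{proof}
For the first inequality, restrict a cover to a slice $A\times\{y\}$.

For the second, take a locally finite open cover $\{U_\alpha\}$ of $Y$ of multiplicity at most $j+1$ and mesh at most $t$, with a subordinate partition of unity. At each point, list the values of this partition of unity in decreasing order as $\varphi^{(0)}\ge\dots\ge\varphi^{(j+1)}=0$. Put $\lambda_i=(i+1)(\varphi^{(i)}-\varphi^{(i+1)})$ for $0\le i\le j$. These functions are the barycentric coordinates of a map $\lambda:Y\to\Delta^j$. The set $\{\lambda_i>0\}$ is a disjoint union of open sets $V_S$, where $S$ records the indices of the $i+1$ largest values. We have $V_S\subset U_\alpha$ for $\alpha\in S$.

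Now take a locally finite open cover of $A\times\RR^j$ of multiplicity at most $q+1$ and mesh at most $t'$. Realize $\Delta^j$ as a simplex in $\RR^j$ so large that no set of diameter at most $t'$ meets all its facets. The preimage under $\mathrm{id}\times\lambda$ of a member of the cover then lies in $A\times\{\lambda_i>0\}$ for some $i$. Fix such an $i$ and split the preimage into its intersections with the sets $A\times V_S$, $|S|=i+1$. We obtain a locally finite open cover of $A\times Y$ of multiplicity at most $q+1$ and mesh at most $t+t'$.
\end{proof}

\section{Grafting and suspension}\label{sec-graft}

This section describes our manifolds and bounds their macroscopic dimension from below.

\subsection{Grafted tori}
Fix integers $e\ge1$, $N\ge2$ and $m>\max(e,N)$, and put $d=e+N+1$. Let $Z\subset T^d$ be a closed connected smooth $e$-dimensional submanifold for which $\pi_1Z\to\pi_1T^d$ is onto. We assume that $Z$ has a trivialized closed tubular neighborhood $Z\times D$, where $D=D^{N+1}$. In particular $Z$ is stably parallelizable. Let $W$ be the closure of the complement of $Z\times D$, so that $\partial W=Z\times S^N$.

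\begin{definition}[Grafting]\label{def-graft}
Let $\beta:S^m\to S^N$ be a based map, with mapping cone $C_\beta=S^N\cup_\beta D^{m+1}$. The \emph{grafted torus} is
\[X=W\cup_{Z\times S^N}(Z\times C_\beta).\]
It is homotopy equivalent to a finite simplicial complex of dimension $\nu=e+m+1$. Embed that complex in $\RR^{2\nu+2}$, and let $M(Z,\beta)$ be the boundary of a smooth regular neighborhood, with any Riemannian metric.
\end{definition}

Choose a map $\psi:C_\beta\to D$ that is the identity on $S^N$. The identity of $W$ and the map $\mathrm{id}_Z\times\psi$ together define $u:X\to T^d$. Since $Z$ has codimension at least $3$, and $X$ is obtained from $W$ by attaching cells of dimension at least $m+1$, the map $u$ identifies $\pi_1X$ with $\ZZ^d$. Let $\wt W$ and $\wt Z$ be the preimages of $W$ and $Z$ in $\RR^d$. Then $\wt X=\wt W\cup(\wt Z\times C_\beta)$, and $u$ lifts to a proper equivariant map $\tilde u:\wt X\to\RR^d$ that is the inclusion on $\wt W$.

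The manifold $M=M(Z,\beta)$ is stably parallelizable. By general position, the natural map $M\to X$ is $(\nu+1)$-connected. It is therefore an isomorphism on $\pi_1$ and has a right homotopy inverse. Consequently there are $\ZZ^d$-equivariant maps
\begin{equation}\label{eq-both}
\wt M\to\wt X\qquad\text{and}\qquad\wt X\to\wt M.
\end{equation}

\subsection{The lower bound}
The obstruction comes from the following lemma.

\begin{lemma}\label{lem-susp}
Let $V$ be a closed connected stably parallelizable $e$-manifold. Suppose that a map $\Phi:V\times C_\beta\to S^{e+N}$ has degree $\pm1$ on $V\times S^N$. Then $\Sigma^e\beta$ is null-homotopic.
\end{lemma}

\begin{proof}
The restriction of $\Phi$ to $V\times\{*\}$ is null-homotopic for dimension reasons. So we may assume that $\Phi$ factors through $V_+\wedge C_\beta$. By Hopf's classification theorem, its restriction to the $(e+N)$-dimensional complex $V_+\wedge S^N$ is homotopic to $\kappa\wedge\mathrm{id}$, where $\kappa:V_+\to S^e$ has degree $\pm1$. Since $\beta$ is null-homotopic in $C_\beta$, the map
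\[\kappa\wedge\beta=(\Sigma^e\beta)\circ(\kappa\wedge\mathrm{id}_{S^m}):V_+\wedge S^m\longrightarrow S^{e+N}\]
is null-homotopic.

As $m>e$, the manifold $V$ embeds in $\RR^{e+m}$ with trivial normal bundle. The Pontryagin--Thom collapse $S^{e+m}\to V_+\wedge S^m$, followed by $\kappa\wedge\mathrm{id}_{S^m}$, has degree $\pm1$. Precomposing $\kappa\wedge\beta$ with this collapse gives $\pm\Sigma^e\beta=0$.
\end{proof}

\begin{theorem}\label{thm-lower}
If $\Sigma^e\beta$ is not null-homotopic, then $M=M(Z,\beta)$ satisfies $\dmc\wt M=d$.
\end{theorem}

\begin{proof}
Lemma \ref{lem-skel} gives $\dmc\wt M\le d$. Suppose that $\dmc\wt M\le d-1$. Any two equivariant maps $\wt X\to\RR^d$ are at bounded distance. So Lemma \ref{lem-avoid} and \eqref{eq-both} give a map $f:\wt X\to\RR^d\setminus\{0\}$ with $|f-\tilde u|\le R$ for some $R$. We use $f$ to build a map as in Lemma \ref{lem-susp}.

\medskip\noindent\textbf{Step 1.}
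Let $\chi:\wt X\to[0,1]$ equal $1$ where $|\tilde u|\le R+1$ and $0$ where $|\tilde u|\ge R+2$. The map $\chi f+(1-\chi)\tilde u$ has no zeros: where $\chi\ne1$, it is within $R$ of a vector of norm greater than $R$. So we may assume that $f=\tilde u$ wherever $|\tilde u|\ge R+2$.

The manifold $\wt Z$ is connected and noncompact. Choose a compact connected submanifold $Z_0\subset\wt Z$ of codimension zero such that $\{z\}\times D$ misses the closed ball of radius $R+2$ whenever $z\notin\operatorname{int}Z_0$.

\medskip\noindent\textbf{Step 2.}
Define $h:\RR^d\to\RR^d$ to be $f$ on $\wt W$, the identity on $(\wt Z\setminus\operatorname{int}Z_0)\times D$, and any continuous extension on $Z_0\times D$. The first two definitions agree on their common domain by Step 1. The map $h$ is the identity outside a compact set, and all its zeros lie in the interior of $Z_0\times D$. Hence $h/|h|$ has degree $1$ on
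\[\partial(Z_0\times D)=(Z_0\times S^N)\cup(\partial Z_0\times D).\]

Next, $\RR^d\setminus\{0\}$ is $(d-2)$-connected and $\dim Z_0=e\le d-1$. So the inclusion of $\partial Z_0\times D$ extends to a map $h':Z_0\times D\to\RR^d\setminus\{0\}$. The map $h'/|h'|$ has degree $0$ on $\partial(Z_0\times D)$.

\medskip\noindent\textbf{Step 3.}
Let $V$ be the double of $Z_0$. It is closed and connected, and it is stably parallelizable because it bounds $Z_0\times[0,1]$. Map $V\times C_\beta$ to $\RR^d\setminus\{0\}$ by $f$ on the first copy of $Z_0\times C_\beta$, and by $h'\circ(\mathrm{id}\times\psi)$ on the second. Both maps equal $\tilde u$ on $\partial Z_0\times C_\beta$. Normalizing, we get
\[\Phi:V\times C_\beta\to S^{d-1}=S^{e+N}.\]
Since $h$ and $h'$ agree on $\partial Z_0\times D$, the degree of $\Phi$ on $V\times S^N$ is, up to sign, the difference of the two degrees in Step 2. It is therefore $\pm1$. Lemma \ref{lem-susp} now shows that $\Sigma^e\beta$ is null-homotopic, contrary to the hypothesis.
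\end{proof}

\section{Goodwillie approximation and products}\label{sec-good}

For the upper bound, we first map $\wt X\times\RR^j$ to a Goodwillie approximation of a cubical skeleton. We then lift this map to the skeleton itself by counting dimensions.

\subsection{The functors $P_r$}
We work with compactly generated spaces, without base points. For a functor $F$ and $r\ge1$, let
\[T_rF(A)=\operatorname*{holim}_{\emptyset\ne U\subset\{0,\dots,r\}}F(A*U),\]
where $A*U$ is the join. There is a natural map $F\to T_rF$. Following Goodwillie \cite[\S1]{Go03}, let $P_rA$ be the homotopy colimit of the spaces $T_r^i(\mathrm{Id})(A)$ as $i\to\infty$. It comes with a natural map $\eta:A\to P_rA$. We use two properties.
\begin{enumerate}
\item[(P1)] The functor $P_r$ is continuous: a continuous family of maps $g_z:A\to A'$ induces a continuous family $P_r(g_z):P_rA\to P_rA'$.
\item[(P2)] If $A$ is a $(q-1)$-connected CW complex and $q\ge2$, then $\eta:A\to P_rA$ is $\big((r+1)(q-1)+1\big)$-connected.
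\end{enumerate}
Property (P1) holds because joins, homotopy limits and mapping telescopes are continuous constructions. Property (P2) is the convergence estimate for the tower, which comes from the higher Blakers--Massey theorem; see \cite[\S2]{Go92} and \cite[\S1]{Go03}.

\subsection{The upper bound}

\begin{lemma}\label{lem-compl}
Suppose that $Z\to T^d$ is $a$-connected, where $1\le a\le d-3$. Then there is an equivariant map $\wt W\to Q_d^{d-a-1}$.
\end{lemma}

\begin{proof}
Put $s=d-a-1\ge2$. For every local system $\mathcal L$ on $T^d$, Poincar\'e--Lefschetz duality and excision give
\[H^i(W;\mathcal L)\cong H_{d-i}(W,\partial W;\mathcal L)\cong H_{d-i}(T^d,Z;\mathcal L).\]
This group vanishes for $i>s$. An equivariant map $\wt W\to Q^s_d$ is a section of a bundle over $W$ with $(s-1)$-connected fiber $Q^s_d$. The obstructions lie in the groups $H^{i}(W;\pi_{i-1}Q^s_d)$ with $i>s$, so they are zero.
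\end{proof}

\begin{theorem}\label{thm-upper}
Let $M=M(Z,\beta)$. Suppose that $Z\to T^d$ is $a$-connected, where $1\le a\le d-3$, and that $\eta\circ\beta:S^m\to P_rS^N$ is null-homotopic. Let $j\ge0$ and $q$ satisfy
\begin{equation}\label{eq-ineq}
q\ge d+j-a-1\qquad\text{and}\qquad e+m+j\le(r+1)(q-1).
\end{equation}
Then there is a $\ZZ^{d+j}$-equivariant map $\wt M\times\RR^j\to Q^q_{d+j}$. In particular $\dmc(\wt M\times\RR^j)\le q$.
\end{theorem}

\begin{proof}
Put $s=d-a-1$. By functoriality, the translation groups act on $P_rQ^s_d$ and $P_rQ^q_{d+j}$, and the maps $\eta$ are equivariant.

\medskip\noindent\textbf{Step 1.}
Let $g:\wt W\to Q^s_d$ be given by Lemma \ref{lem-compl}. Its restriction to $\partial\wt W=\wt Z\times S^N$ is a family of maps $g_z:S^N\to Q^s_d$. By hypothesis, $\eta:S^N\to P_rS^N$ extends to a map $\bar\eta:C_\beta\to P_rS^N$. Define $G:\wt X\to P_rQ^s_d$ by
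\[G=\eta\circ g\quad\text{on }\wt W,\qquad G(z,x)=P_r(g_z)\big(\bar\eta(x)\big)\quad\text{on }\wt Z\times C_\beta.\]
The formulas agree on $\wt Z\times S^N$ because $\eta$ is natural. The map $G$ is continuous by (P1), and equivariant because $g$ is.

\medskip\noindent\textbf{Step 2.}
Since $s+j\le q$, for each $y\in\RR^j$ the formula $\iota_y(w)=(w,y)$ defines a map $\iota_y:Q^s_d\to Q^q_{d+j}$. Using (P1) again, we obtain a $\ZZ^{d+j}$-equivariant map
\[\wt X\times\RR^j\to P_rQ^q_{d+j},\qquad(x,y)\mapsto P_r(\iota_y)\big(G(x)\big).\]

\medskip\noindent\textbf{Step 3.}
The source is equivariantly homotopy equivalent to a free $\ZZ^{d+j}$-CW complex of dimension $e+m+j+1$. By (P2) and \eqref{eq-ineq}, the connectivity of $\eta:Q^q_{d+j}\to P_rQ^q_{d+j}$ is at least this dimension. So the map of Step 2 lifts through $\eta$ up to equivariant homotopy, one orbit of cells at a time. Composing the lift with \eqref{eq-both} gives the required map. The last assertion is Lemma \ref{lem-skel} for $M\times T^j$.
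\end{proof}

\section{Construction of the grafting data}\label{sec-data}

We now produce pairs $(Z,\beta)$ that satisfy the hypotheses of Theorems \ref{thm-lower} and \ref{thm-upper} simultaneously.

\subsection{The submanifold}

\begin{prop}\label{prop-Z}
Let $a\ge2$, $e=2a+1$ and $d\ge2e+1$. Then $T^d$ contains a closed connected $e$-dimensional submanifold $Z$, with trivial normal bundle, whose inclusion is $a$-connected.
\end{prop}

\begin{proof}
Embed the $a$-skeleton $K$ of a triangulation of $T^d$ in $\RR^{e+1}$. Let $Z$ be the boundary of a smooth regular neighborhood. It is stably parallelizable, and $Z\to K$ is $(a+1)$-connected by general position. So the composite $Z\to K\to T^d$ is $a$-connected. As $d\ge2e+1$, it is homotopic to an embedding. The normal bundle is stably trivial and has rank greater than $\dim Z$, so it is trivial.
\end{proof}

\subsection{The homotopy class}\label{sec-class}
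Fix an odd prime $p$. A subscript $(p)$ denotes localization at $p$. We use two classical results.
\begin{enumerate}
\item[(H1)] For $n\ge2$, the double suspension
\[\pi_{2pn-3}(S^{2n-1})_{(p)}\to\pi_{2pn-1}(S^{2n+1})_{(p)}\]
has kernel $\ZZ/p$. This combines Toda's work \cite{To56} with the solution of the mod $p$ Hopf invariant problem \cite{Li62,SY61}.
\item[(H2)] The suspension $\pi_i(S^{2n-1})_{(p)}\to\pi_{i+1}(S^{2n})_{(p)}$ is injective \cite{Se53}.
\end{enumerate}

For a based space $A$, let $F(A)$ be the homotopy fiber of $\eta:A\to P_{p-1}A$. Let $E(A)=(A^{\wedge p})_{h\Sigma_p}$ be the extended power. Like all reduced homotopy functors, $F$ and $E$ have suspension homomorphisms, and natural transformations commute with them. For $E$, suspension is induced by the diagonal $S^1\to(S^1)^{\wedge p}$. The following consequence of \cite{Jo95,AM99} is proved in Appendix \ref{app}.

\begin{lemma}\label{lem-layer}
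There are homomorphisms $\theta:\pi_iF(S^k)\to\pi^s_{i+1}E(S^k)$ that commute with suspension up to sign. For odd $k\ge3$:
\begin{enumerate}
\item $\theta$ is a $p$-local isomorphism for $i\le(p+1)(k-1)$;
\item every stably trivial element of $\pi_i(S^k)_{(p)}$ comes from $\pi_iF(S^k)_{(p)}$.
\end{enumerate}
\end{lemma}

\begin{prop}\label{prop-beta}
Let $e\ge3$ be odd. For infinitely many $n$ there is a based map
\[\beta:S^m\to S^N,\qquad N=2n-e,\quad m=2pn-2-e,\]
such that $\beta$ is null-homotopic in $P_{p-1}S^N$, while $\Sigma^e\beta$ is not null-homotopic.
\end{prop}

\begin{proof}
Let $\rho$ be the reduced real regular representation of $\ZZ/p\subset\Sigma_p$, and let $\xi$ be the associated oriented bundle of rank $p-1$ over $B\ZZ/p$. Consider the lens space
\[L=S(e\rho)/(\ZZ/p)\subset B\ZZ/p,\qquad\dim L=e(p-1)-1.\]
It satisfies $TL\oplus\RR\cong e\xi|_L$. It is an odd-dimensional rational homology sphere, so $\wt{KO}(L)$ is finite. Take $n$ to be a multiple of the order of this group, large enough that $N\ge3$ and $2pn\le(p+1)(N-1)$. Then Lemma \ref{lem-layer}(1) applies to $S^N$ and $S^{2n-1}$ in all degrees used below.

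\medskip\noindent\textbf{Step 1.}
For odd $k$, the Thom isomorphism gives
\[\wt H_{pk+i}(E(S^k);\ZZ_{(p)})\cong H_i(\Sigma_p;\ZZ_{(p)}^{\mathrm{sgn}}).\]
The right side is the group of coinvariants of $H_i(\ZZ/p;\ZZ_{(p)})\otimes\mathrm{sgn}$ under $(\ZZ/p)^\times$. It vanishes for even $i$. A unit $b$ acts on $H_{2l-1}(\ZZ/p)$ by $b^l$, and its sign is $b^{(p-1)/2}$ mod $p$. So the first nonzero group is $\ZZ/p$, in degree $i=p-2$, and it is generated by the class of $S(\rho)/(\ZZ/p)$.

By the Hurewicz theorem and Lemma \ref{lem-layer}(1),
\begin{equation}\label{eq-bottom}
\pi_{2pn-3}F(S^{2n-1})_{(p)}\cong\pi^s_{2pn-2}E(S^{2n-1})_{(p)}\cong\ZZ/p.
\end{equation}
By (H1) and Lemma \ref{lem-layer}(2), this group has nonzero image in $\pi_{2pn-3}(S^{2n-1})_{(p)}$. Hence it injects.

\medskip\noindent\textbf{Step 2.}
Over $L$, the bundle $N\xi\oplus TL\oplus\RR\cong2n\xi$ is stably trivial. Thus $N\xi|_L$ represents the stable normal bundle of $L$, and the top homology class of the Thom space $L^{N\xi}$ is stably spherical. We also have maps
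\[\Sigma^NL^{N\xi}\to\Sigma^N(B\ZZ/p)^{N\xi}=\big((S^N)^{\wedge p}\big)_{h\ZZ/p}\to E(S^N).\]
Since $pN+\dim L=m+1$, we obtain $x\in\pi^s_{m+1}E(S^N)$ whose Hurewicz image corresponds to $[L]$ under the Thom isomorphism.

\medskip\noindent\textbf{Step 3.}
Suspend $e-1$ times, from $S^N$ to $S^{2n-1}$. On Thom spaces over $B\ZZ/p$, the diagonal induces the map given by the inclusion $N\xi\subset(N+e-1)\xi$. In homology this is the cap product with the Euler class of $(e-1)\xi$. The projection $e\rho\to(e-1)\rho$ defines a section of $(e-1)\xi|_L$ that vanishes transversely along $S(\rho)/(\ZZ/p)$. By Step 1, $x$ therefore suspends to a generator of \eqref{eq-bottom}.

\medskip\noindent\textbf{Step 4.}
By Lemma \ref{lem-layer}(1), some multiple of $x$ by an integer prime to $p$ equals $\theta(y)$ with $y\in\pi_mF(S^N)$. Let $\beta$ be the image of $y$ in $\pi_m(S^N)$. It vanishes in $P_{p-1}S^N$ by the definition of $F$. By Step 3, the $(e-1)$-fold suspension of $y$ generates \eqref{eq-bottom}. So $\Sigma^{e-1}\beta$ is nonzero in $\pi_{2pn-3}(S^{2n-1})_{(p)}$ by Step 1, and $\Sigma^e\beta\ne0$ by (H2).
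\end{proof}

\section{Main Theorem}\label{sec-main}

We first combine the preceding sections into a statement about widths. If $\pi_1M=\ZZ^d$, write $M_\ell$ for the finite Riemannian cover corresponding to $(\ell\ZZ)^d$.

\begin{prop}\label{prop-final}
For every $J\ge2$ there are an integer $d$ and a closed stably parallelizable Riemannian manifold $M$ with $\pi_1M=\ZZ^d$ such that
\[\dmc\wt M=d\qquad\text{and}\qquad\dmc(\wt M\times\RR^J)\le d+1.\]
Moreover, there is $C>0$ such that for all $\ell\ge1$ and all proper metric spaces $Y$,
\[\UW_{d-1}(M_\ell)\ge\ell/C\qquad\text{and}\qquad\UW_{d+1}(M_\ell\times Y)\le C+\UW_J(Y).\]
\end{prop}

\begin{proof}
Choose an odd prime $p\ge J$, and put $a=J$ and $e=2J+1$. Take $\beta$ from Proposition \ref{prop-beta} with $n>e$, and let $d=e+N+1=2n+1$. Take $Z\subset T^d$ from Proposition \ref{prop-Z}, and set $M=M(Z,\beta)$.

Theorem \ref{thm-lower} gives $\dmc\wt M=d$. We apply Theorem \ref{thm-upper} with $r=p-1$, $j=J$ and $q=d+1$. The first inequality in \eqref{eq-ineq} reads $d+1\ge d-1$. The second holds because
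\[e+m+J=p(d-1)-2+J\le pd.\]
So $\dmc(\wt M\times\RR^J)\le d+1$. The cover supplied by Lemma \ref{lem-skel} is invariant, so it descends to $M_\ell\times\RR^J$ with no increase in mesh or multiplicity. Lemma \ref{lem-prod} then gives the bound on $\UW_{d+1}(M_\ell\times Y)$.

Finally, let $\Lambda$ be a Lipschitz constant for $\mu:\wt M\to\RR^d$. Each nonzero element of $(\ell\ZZ)^d$ moves every point of $\wt M$ by at least $\ell/\Lambda$. Let $U\subset M_\ell$ be open, of diameter at most $t$, where $0<t<\ell/(3\Lambda)$. On the preimage of $U$, the relation $\operatorname{dist}\le t$ is then an equivalence relation with open classes. So a locally finite open cover of $M_\ell$ of mesh at most $t$ lifts to one of $\wt M$ with mesh at most $t$ and the same multiplicity. As $\dmc\wt M=d$, that multiplicity exceeds $d$. Hence $\UW_{d-1}(M_\ell)\ge\ell/(3\Lambda)$.
\end{proof}

\begin{theorem}\label{thm-final}
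For every $j\ge1$ there is a closed stably parallelizable manifold $M$, with free abelian fundamental group, such that $\dmc(\wt M\times Y)=\dmc\wt M$ for every proper metric space $Y$ with $\dmc Y\le j$.
\end{theorem}

\begin{proof}
Let $M'$ be given by Proposition \ref{prop-final} with $J=2j$. By Lemma \ref{lem-prod},
\[d=\dmc\wt{M'}\le\dmc(\wt{M'}\times\RR^j)\le\dmc(\wt{M'}\times\RR^{2j})\le d+1.\]
If $\dmc(\wt{M'}\times\RR^j)=d$, take $M=M'$. Otherwise take $M=M'\times T^j$. In both cases $\dmc(\wt M\times\RR^j)=\dmc\wt M$. The statement for general $Y$ follows from Lemma \ref{lem-prod}.
\end{proof}

\begin{remark}
The proof does not decide which of $M'$ and $M'\times T^j$ is the example. The manifolds also have very large dimension, because of the divisibility condition on $n$ in Proposition \ref{prop-beta}. We do not know the least possible dimension for a given $j$.
\end{remark}

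\appendix
\section{The first layers of the Goodwillie tower}\label{app}

Here we prove Lemma \ref{lem-layer}. The computation is the simplest case of the work of Arone and Mahowald on odd spheres.

For $i\ge2$, let $\Pi_i$ be the poset of partitions of $\{1,\dots,i\}$ other than the finest and the coarsest. Let $K_i$ be the smash product of $S^1$ with the unreduced suspension of $|\Pi_i|$, based at a pole. The two poles give a $\Sigma_i$-fixed subcomplex $S^1\subset K_i$.

\begin{theorem}[Goodwillie, Johnson, Arone--Mahowald \cite{Go03,Jo95,AM99}]\label{thm-layers}
For a based CW complex $A$, the map $A\to P_1A$ is equivalent to the stabilization $A\to\Omega^\infty\Sigma^\infty A$. For $i\ge2$, the homotopy fiber of $P_iA\to P_{i-1}A$ is naturally equivalent to $\Omega^\infty\DD_i(A)$, where
\[\DD_i(A)=\operatorname{Map}_*(K_i,\Sigma^\infty A^{\wedge i})_{h\Sigma_i}.\]
\end{theorem}

Restriction to $S^1\subset K_p$ gives a natural map $\DD_p(A)\to\Sigma^{-1}\Sigma^\infty E(A)$.

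\begin{lemma}\label{lem-van}
Let $k$ be odd. Then $\DD_i(S^k)$ is $p$-locally contractible for $1<i<p$, and $\DD_p(S^k)\to\Sigma^{-1}\Sigma^\infty E(S^k)$ is a $p$-local equivalence.
\end{lemma}

\begin{proof}
Let $2\le i\le p$. The complex $K_i/S^1$ is built from finitely many equivariant cells of type $\Sigma_i/H$, where $H$ is the stabilizer of a nonempty chain in $\Pi_i$. Such a cell contributes to $\DD_i(S^k)$ a desuspension of $\Sigma^\infty((S^k)^{\wedge i})_{hH}$.

The order of $H$ is prime to $p$. For $i<p$ this is clear, and for $i=p$ it holds because a $p$-cycle preserves no element of $\Pi_p$. So the $p$-local homology of this spectrum is the group of $H$-coinvariants of $\ZZ_{(p)}^{\mathrm{sgn}}$. The group $H$ contains a transposition, namely of two points in one block of the finest partition of the chain. As $p$ is odd, the coinvariants vanish, and the spectrum is $p$-locally contractible.

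This proves the assertion for $i=p$. For $i<p$, the same argument applies also to the remaining cell $S^1$, with $H=\Sigma_i$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-layer}]
The map $A\to P_pA$ induces a natural map $F(A)\to\Omega^\infty\DD_p(A)$ between homotopy fibers over $P_{p-1}A$. Compose it with the restriction map above, and let $\theta$ be the induced homomorphism. It commutes with suspension up to sign, because it comes from natural transformations.

For $A=S^k$, the first map has the same connectivity as $S^k\to P_pS^k$. By (P2) this is at least $(p+1)(k-1)+1$. Together with Lemma \ref{lem-van}, this proves (1).

By Theorem \ref{thm-layers} and Lemma \ref{lem-van}, the map $P_{p-1}S^k\to\Omega^\infty\Sigma^\infty S^k$ is an isomorphism on $p$-local homotopy groups. Assertion (2) follows from the exact sequence of $F(S^k)\to S^k\to P_{p-1}S^k$.
\end{proof}

\end{document}
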